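\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[An uncertainty principle for water waves]{An uncertainty principle of Hardy type for water waves with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a smooth solution of the full gravity-capillary water wave system in finite depth is at rest if, at two times $0$ and $T$, it decays like $e^{-a|x|^3}$ with $a\sigma T^2$ larger than a universal constant. Here $\sigma$ is the surface tension. The fluid may be two or three dimensional, and the solution may have any size.
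\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

This paper concerns the following question: how fast can a nontrivial water wave decay in space at two different times? We first recall what is known for two of the classical models of water waves.

\vskip.05in
(A) {\it If $u$ solves the cubic Schr\"odinger equation and is regular enough, $e^{|x|^2/\alpha^2}u(0)$ and $e^{|x|^2/\beta^2}u(T)$ are in $L^2$, and $\alpha\beta<4T$, then $u\equiv0$.}

\vskip.05in
(B) {\it There is a constant $a>0$ such that a regular enough solution of the Korteweg-de Vries equation, with $e^{ax_+^{3/2}}u(t)\in L^2(\R)$ for $t=0$ and $t=1$, vanishes identically.}
\vskip.05in

Both are special cases of theorems of Escauriaza, Kenig, Ponce and Vega, in \cite{EKPV10} and \cite{EKPV07} respectively. For the free equation, (A) is a form of Hardy's uncertainty principle. Earlier results under support conditions are due to Zhang \cite{Zh}, Bourgain \cite{Bo}, and Kenig, Ponce and Vega \cite{KPV}. Much less is known when the dispersion is nonlocal. There is a two-time theorem for the Camassa-Holm equation \cite{HMPZ}, and the survey of Linares and Ponce \cite{LP} describes the results and the open questions for other nonlocal models.

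We consider the system from which these models are derived. Let $d=1$ or $2$, and let the depth $h$, the gravity $g$ and the surface tension $\sigma$ be positive. The fluid fills $\Omega_t=\{(x,y):x\in\R^d,\ -h<y<\eta(x,t)\}$, and its velocity potential $\phi$ satisfies
\begin{equation}\label{WW}
\begin{cases}
\Delta\phi+\p_y^2\phi=0\ \text{ in }\Omega_t,\qquad \p_y\phi=0&\text{on }y=-h,\\
\p_t\eta=\p_y\phi-\nabla\eta\cdot\nabla\phi&\text{on }y=\eta,\\
\p_t\phi+\frac12|\nabla_{x,y}\phi|^2+g\eta=\sigma H(\eta)&\text{on }y=\eta.
\end{cases}
\end{equation}
Here $\nabla$ and $\Delta$ act in $x$, and $H(\eta)=\dv\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$. The state of the fluid is determined by the surface variables
\[
S=(\eta,V),\qquad V=\nabla\psi,\qquad\psi(x,t)=\phi(x,\eta(x,t),t).
\]
A solution on $[0,T]$ will be called {\it smooth} if $S\in C^1([0,T]:H^s(\R^d))$ for every $s$, $\inf(h+\eta)>0$, and $\nabla_{x,y}\phi\in L^2(\Omega_t)$. For the local existence theory see \cite{ABZ,La}. Such solutions conserve the energy
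\begin{equation}\label{energy}
\frac12\int_{\Omega_t}|\nabla_{x,y}\phi|^2+\frac g2\int_{\R^d}\eta^2+\sigma\int_{\R^d}\big(\sqrt{1+|\nabla\eta|^2}-1\big).
\end{equation}

For the full system, the closest results that we know deal with gravity waves. Kirkeby \cite{Ki} proved that the wave is trivial if $S$ vanishes on an open set during a whole interval of time, and Nguyen \cite{Ng} proved that certain weighted norms persist forward in time. To our knowledge, no counterpart of (A) or (B) has been published for \eqref{WW}. We prove the following two.

\begin{theorem}\label{T1}
Let $d=1$ and $\alpha,\beta>0$. Assume that a smooth solution of \eqref{WW} on $[0,T]$ satisfies
\[
e^{x_+^3/\alpha^2}S(0)\in L^2(\R),\qquad e^{x_+^3/\beta^2}S(T)\in L^2(\R).
\]
If $8(\alpha+\beta)^2<27\,\sigma T^2$, then $\eta\equiv0$ and $\nabla_{x,y}\phi\equiv0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=2$. There is a universal constant $A$ with the following property. If a smooth solution of \eqref{WW} on $[0,T]$ satisfies
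\[
e^{a|x|^3}S(0),\ e^{a|x|^3}S(T)\in L^2(\R^2)\qquad\text{with}\qquad a\sigma T^2>A,
\]
then $\eta\equiv0$ and $\nabla_{x,y}\phi\equiv0$.
\end{theorem}

The thresholds do not depend on $g$, on $h$ or on the size of the solution, and no decay rate is assumed at intermediate times or below the surface. As in (A) and (B), the exponent is conjugate to the order of the dispersion, which here is $3/2$, and the condition on the constants is scale invariant.

Both proofs start from a persistence result. Let $\mathcal E=\{1\}$ if $d=1$, and let $\mathcal E$ be the unit circle if $d=2$.

\begin{theorem}\label{T3}
Assume that a smooth solution of \eqref{WW} on $[0,T]$ has $e^{\lambda e\cdot x}S(0)$ and $e^{\lambda e\cdot x}S(T)$ in $L^2$ for all $\lambda>0$ and $e\in\mathcal E$. Then, for all such $\lambda$ and $e$,
\[
\sup_{0\le t\le T}\Big(\|e^{\lambda e\cdot x}S(t)\|_{L^2(\R^d)}+\|e^{\lambda e\cdot x}\nabla_{x,y}\phi(t)\|_{L^2(\Omega_t)}\Big)<\infty .
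\]
\end{theorem}

Two features separate \eqref{WW} from the equations in (A) and (B). The first is that the square of its dispersion relation,
\[
\omega^2=(g+\sigma|\xi|^2)\,|\xi|\tanh h|\xi|,
\]
has infinitely many complex poles, so the linearized flow cannot be conjugated by strong exponential weights. We show that the information at two times makes these singularities removable. When $\cos(h\sqrt{g/\sigma})=0$ one of them resists the linear argument, and we remove it by using the sign of a quadratic term in Bernoulli's law. The second feature is that the system is quasilinear. We pay for the loss of derivatives with the fact that the nonlinear terms decay faster than the solution.

Several of the tools come from earlier work. Solving the conjugated equation forward in time for some frequencies and backward for the others is an idea of \cite{KPV}. Reaching superlinear weights through two-time estimates for the whole family $e^{\lambda\cdot x}$ is a technique of \cite{EKPV08}. Complex analysis of the Fourier transform of a nonlinear wave was used in \cite{Bo}, and the identity \eqref{AFM} below is the one in \cite{AFM} at an imaginary frequency.

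Section \ref{S:2} reduces \eqref{WW} to a system with constant coefficients and proves Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are proved in section \ref{S:3}. Section \ref{S:4} contains two consequences and some remarks.

\section{Proof of Theorem \ref{T3}}\label{S:2}

We start with an elementary representation formula.

\begin{lemma}\label{L:ode}
Let $L$ be a matrix, $\omega\in\mathbb C$, and let $K$ be continuous with $K''+\omega^2K=\delta_0$ on $\R$. Put $\mathcal K=K'+KL$. If $X'=LX+F$ and $L^2X=-\omega^2X$ on $[t_0,t_1]$, then for $t_0<t<t_1$
\[
X(t)=\mathcal K(t-t_0)X(t_0)-\mathcal K(t-t_1)X(t_1)+\int_{t_0}^{t_1}\mathcal K(t-s)F(s)\,ds .
\]
\end{lemma}

\begin{proof}
For $s\ne t$, the derivative in $s$ of $\mathcal K(t-s)X(s)$ is
\[
(-K''+KL^2)X+\mathcal KF=\mathcal KF.
\]
At $s=t$ this function jumps by $-X(t)$.
\end{proof}

From now on $C$ and $c$ denote positive constants that may depend on the solution, and on $g$, $h$, $\sigma$ and $T$. For $\zeta=\xi+i\Lambda\in\mathbb C^d$ and $F$ with values in a Hilbert space, we write $\wh F(\zeta)=\int e^{-i\zeta\cdot x}F\,dx$, $\jb\zeta=1+|\zeta|$, and
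\[
\|F\|_{k,\Lambda}^2=\sum_{|j|\le k}\|e^{\Lambda\cdot x}\p_x^jF\|_2^2\approx\int_{\R^d}\jb\zeta^{2k}|\wh F(\zeta)|^2\,d\xi .
\]
The constants in the equivalence do not depend on $\Lambda$. Let $\mu^2=\zeta\cdot\zeta$ with $\re\mu\ge0$. Comparing real and imaginary parts, and using $|\mu|\le|\zeta|$, gives
\begin{equation}\label{mu}
|\im\mu|\le|\Lambda|,\qquad\re\mu\,\im\mu=\xi\cdot\Lambda,\qquad|\Lambda|\re\mu\ge|\xi\cdot\Lambda| .
\end{equation}
We also put
\[
\kappa=\sqrt{g/\sigma},\qquad\omega^2=\sigma(\mu^2+\kappa^2)\,\mu\tanh h\mu,\qquad D=\frac{e^{h\re\mu}}{|\cosh h\mu|}\ge1 .
\]

\subsection{Reduction to constant coefficients}
For $-h<z<0$ let $b=(1+z/h)\eta$ and $\varphi(x,z,t)=\phi(x,z+b,t)$. Define $W=(W',W'')=(\nabla\varphi,\p_z\varphi)$, and define $E=(E',E'')$ by
\[
E'=\p_zb\,W'-W''\nabla b,\qquad E''=\frac{|\nabla b|^2-\p_zb}{1+\p_zb}\,W''-\nabla b\cdot W' .
\]
The first two lines of \eqref{WW} become
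\begin{equation}\label{ell}
\begin{gathered}
\p_zW'=\nabla W'',\qquad\p_z(W''+E'')=-\dv(W'+E'),\\
(W''+E'')|_{z=-h}=0,\qquad W'|_{z=0}=V,\qquad(W''+E'')|_{z=0}=\p_t\eta .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{mass}
\p_t\eta=-\dv\int_{-h}^0(W'+E')\,dz .
\end{equation}
The third line gives
\begin{equation}\label{bern}
\begin{gathered}
\p_tV=\nabla(\sigma\Delta\eta-g\eta+f),\\
f=\sigma(H(\eta)-\Delta\eta)-\frac{|V|^2}2+\frac{(\p_t\eta+\nabla\eta\cdot V)^2}{2(1+|\nabla\eta|^2)} .
\end{gathered}
\end{equation}

We view $W$ and $E$ as functions of $(x,t)$ with values in $L^2(-h,0)^{d+1}$, and we set
\[
U=(S,W),\qquad N=(E,f).
\]
By elliptic regularity (see \cite[Chapter 2]{La}), $U\in C([0,T]:H^s(\R^d))$ for every $s$. By \eqref{mass} and Leibniz's rule, $N$ is at least quadratic in $U$ and its first two $x$-derivatives:
\begin{equation}\label{quad}
\sum_{|j|\le k}|\p_x^jN(x,t)|\le C_k\sum_{|j|\le k+2}|\p_x^jU(x,t)|^2 .
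\end{equation}

\begin{lemma}\label{L:int}
Let $k\ge0$ and $0<\theta<1$, and let $F$ be $U$ or some of its components. Then, uniformly in $t$ and $\Lambda$,
\[
\|F\|_{k,\Lambda}\le C\jb\Lambda^C\|F\|_{0,\Lambda/\theta}^\theta,
\]
\[
\|N\|_{k,\Lambda}\le C\jb\Lambda^C\|U\|_{k+4,\Lambda/2}^2,\qquad
\|N\|_{k,\Lambda}\le C\jb\Lambda^C\|U\|_{0,2\Lambda/3}^{3/2}.
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ with cubes $Q$ of side $1/\jb\Lambda$. On each of them the weights are comparable to constants, and for an integer $s\ge k/(1-\theta)$
\[
\|F\|_{H^k(Q)}\le C\jb\Lambda^k\|F\|_{L^2(Q)}^\theta\|F\|_{H^s(Q)}^{1-\theta}.
\]
Multiplying by the weight and summing the squares with H\"older's inequality gives the first bound. The second follows from \eqref{quad} and $H^2\subset L^\infty$. The third follows from the other two with $\theta=3/4$.
\end{proof}

We now take the Fourier transform in $x$. When $\cosh h\mu\ne0$, the Green function of $\mu^2-\p_z^2$, with a Neumann condition at $-h$ and a Dirichlet condition at $0$, is
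\[
G(z,z')=\frac{\cosh(\mu(h+\min(z,z')))\,\sinh(\mu|\max(z,z')|)}{\mu\cosh h\mu}.
\]
It satisfies $|G|+|\p_{z'}G|\le CD$. Solving \eqref{ell}, we find
\begin{gather*}
\wh W'=\frac{\cosh\mu(z+h)}{\cosh h\mu}\,\wh V+i\zeta\int_{-h}^0\big(G\,i\zeta\cdot\wh E'-\p_{z'}G\,\wh E''\big)\,dz',\\
\wh W''=-\wh E''-i\zeta\cdot\int_{-h}^z(\wh W'+\wh E')\,dz' .
\end{gather*}
Together with \eqref{mass} and \eqref{bern}, this has the form
\begin{equation}\label{sys}
\p_t\wh S=L\wh S+M_1\wh N,\qquad\wh W=M_2\wh S+M_3\wh N,
\end{equation}
where
\[
L(\wh\eta,\wh V)=\Big(-i\,\frac{\tanh h\mu}{\mu}\,\zeta\cdot\wh V,\ -i\sigma(\mu^2+\kappa^2)\,\zeta\,\wh\eta\Big).
\]
The operators $L$, $M_1$, $M_2$, $M_3$ become entire in $\zeta$ after multiplication by $\cosh h\mu$, and their norms are at most $CD\jb\zeta^3$. Since $\zeta_j\wh V_k=\zeta_k\wh V_j$,
\begin{equation}\label{square}
L^2\wh S=-\omega^2\wh S .
\end{equation}
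These identities hold for almost every real $\zeta$, and also for complex $\zeta$ when $U$ has the corresponding exponential decay.

Choose the root $\omega$ with $\gamma=\im\omega\ge0$, and take $K(t)=e^{i\omega|t|}/(2i\omega)$ in Lemma \ref{L:ode}. Wherever \eqref{sys} and \eqref{square} hold, we obtain for $t\in I=[t_0,t_1]\subset[0,T]$
\begin{equation}\label{key}
\begin{aligned}
|\wh U(\zeta,t)|\le C\,\Xi(\zeta)\jb\zeta^9\Big(|\wh N(\zeta,t)|&+\sum_{j=0,1}e^{-\gamma|t-t_j|}|\wh S(\zeta,t_j)|\\
&+\int_Ie^{-\gamma|t-s|}|\wh N(\zeta,s)|\,ds\Big),
\end{aligned}
\end{equation}
where $\Xi=D^3(1+|\omega|^{-1})$. We have $|\cosh h\mu|\ge\sinh(h\re\mu)$ and $|\omega|^2\ge\sigma(\re\mu)^3\tanh(h\re\mu)$. Hence, by \eqref{mu},
\begin{equation}\label{Xi}
\Xi(\zeta)\le C\Big(1+\frac{|\Lambda|}{|\xi\cdot\Lambda|}\Big)^5 .
\end{equation}

\subsection{A first exponential rate}
We say that $F$ {\it has rate} $r$ if $\sup_t\|F(t)\|_{k,\lambda e}<\infty$ for all $k$, all $0\le\lambda<r$ and all $e\in\mathcal E$. By Lemma \ref{L:int}, for components of $U$ it is enough to check $k=0$. By the same lemma, $N$ has rate $2r$ when $U$ has rate $r$. For the rest of this section we assume the hypotheses of Theorem \ref{T3}, so that $S(0)$ and $S(T)$ have every rate.

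\begin{lemma}\label{L:first}
$U$ has some positive rate.
\end{lemma}

\begin{proof}
It suffices to obtain exponential decay in the direction $e_1$, since for $d=2$ the same argument applies to $-e_1$ and $\pm e_2$. Let $\lambda_0=\frac12\min(1,\kappa,1/h)$, and consider $\zeta=\xi+i\lambda e_1$ with $0\le\lambda\le\lambda_0$. There $|\im\mu|\le\lambda_0$ and $D\le C$. In this proof we use the root
\[
\omega(\mu)=\mu\,\big(\sigma(\mu^2+\kappa^2)\tanh(h\mu)/\mu\big)^{1/2},
\]
which is odd and holomorphic in $|\im\mu|<2\lambda_0$, and positive for $\mu>0$. For $|\im\mu|\le\lambda_0$ and $\re\mu\to+\infty$ we have $\omega'(\mu)\sim\frac32\sqrt{\sigma\mu}$. Since
\[
\im\omega=\int_0^{\im\mu}\re\omega'(\re\mu+is)\,ds,
\]
it follows from \eqref{mu} that $|\im\omega|\le C(1+|\xi_1|^{1/2})$, and that $\xi_1\im\omega\ge0$ when $|\xi_1|$ is large.

Put $\Theta=\tanh\zeta_1\,\tanh\mu$ and
\[
K(t)=\frac{\sin\omega|t|}{2\omega}+\Theta\,\frac{\cos\omega t}{2i\omega}
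=\frac{1+\Theta}{4i\omega}\,e^{i\omega|t|}-\frac{1-\Theta}{4i\omega}\,e^{-i\omega|t|}.
\]
This kernel is even in $\mu$, so it is holomorphic in $\zeta_1$. Moreover $|K|+|K'|\le C$ for $|t|\le T$. For bounded $\xi_1$ this follows from the first expression. For large $|\xi_1|$ it follows from the second, because $\re\mu\ge|\xi_1|$ gives $|\Theta-\operatorname{sgn}\xi_1|\le Ce^{-2|\xi_1|}$.

By Lemma \ref{L:ode} and \eqref{sys}, $U(t)$ is obtained by applying Fourier multipliers $\mathcal M$ to $S(0)$, $S(T)$, $N(t)$ and $N(s)$, and integrating the last term in $s$. The symbols are holomorphic in $\zeta_1$ and bounded by $C\jb\zeta^9$ for $0\le\im\zeta_1\le\lambda_0$. By the Paley-Wiener theorem, $\|\mathcal MF\|_{0,\lambda e_1}\le C\|F\|_{9,\lambda e_1}$ for $F\in H^9$ and $\lambda=0,\lambda_0$. Cutting $F$ smoothly between $x_1=R$ and $x_1=R+1$, we get for $R>0$
\[
\|\mathcal MF\|_{L^2(x_1>3R/2)}\le C\|F\|_{H^9(x_1>R)}+Ce^{-\lambda_0R/2}\|F\|_{H^9}.
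\]

Let $u(R)=\sup_t\|U(t)\|_{L^2(x_1>R)}$. It tends to zero as $R\to\infty$, because $U\in C([0,T]:L^2)$. By \eqref{quad} and interpolation in a half-space, $\|N\|_{H^9(x_1>R)}\le Cu(R)^{3/2}$. Therefore
\[
u(3R/2)\le C_1u(R)^{3/2}+C_1e^{-\lambda_0R/2}.
\]
If $R_0$ is large enough, induction on $j$ gives $4C_1^2\,u((3/2)^jR_0)\le e^{-(3/2)^j}$. Thus $u(R)\le Ce^{-cR}$.
\end{proof}

\subsection{Crossing the poles}
The next lemma is needed only for the exceptional values of the parameters.

\begin{lemma}\label{L:res}
Assume that $\cos h\kappa=0$, that $U$ has rate $\kappa$ and that $V$ has rate $2\kappa$. Then $e^{\kappa e\cdot x}\eta(t)\in L^2$ for all $t\in[0,T]$ and $e\in\mathcal E$.
\end{lemma}

\begin{proof}
We may take $e=e_1$. For $0<\lambda<\kappa$ let
\[
v=e^{\lambda x_1}\cos\lambda(y+h),\qquad\tilde v=e^{\lambda x_1}\sin\lambda(y+h).
\]
Then
\[
\dv_{x,y}(v\nabla_{x,y}\phi)=\p_y(\tilde v\,\p_{x_1}\phi)-\p_{x_1}(\tilde v\,\p_y\phi).
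\]
Integrating over $\Omega_t$ gives $\int v\,\p_t\eta\,dx=\int\tilde v\,V_1\,dx$, with $v$ and $\tilde v$ evaluated at $y=\eta$. That is,
\begin{equation}\label{AFM}
\frac d{dt}\int e^{\lambda x_1}\big(\sin\lambda(\eta+h)-\sin\lambda h\big)dx=\lambda\int e^{\lambda x_1}V_1\sin\lambda(\eta+h)\,dx .
\end{equation}
Define
\begin{gather*}
Y(t)=\int e^{\lambda x_1}\eta\,dx,\qquad P(t)=\int e^{\lambda x_1}V_1\,dx,\\
Q(t)=\int e^{\lambda x_1}\eta^2\,dx,\qquad J(t)=\int_0^t\!\!\int e^{\lambda x_1}(\p_t\eta)^2\,dx\,ds .
\end{gather*}
Expanding \eqref{AFM} in $\eta$, testing \eqref{bern} with $e^{\lambda x_1}$, and integrating both in time, we find
\begin{gather}
\cos(\lambda h)\,Y(t)=\sin(\lambda h)\Big(\frac\lambda2\,Q(t)+\int_0^tP\,ds\Big)+R_1(t),\label{res1}\\
P(t)=\lambda(g-\sigma\lambda^2)\int_0^tY\,ds-\frac\lambda2\,J(t)+R_2(t).\label{res2}
\end{gather}
The remainders contain values at $t=0$ and integrals of two kinds of products: those with at least three factors of rate $\kappa$, and those with a factor of rate $2\kappa$ and another of rate $\kappa$. So $R_1$ and $R_2$ are holomorphic in $0<\re\lambda<3\kappa$ and locally bounded there, uniformly in $t$. The functions $P$, $Q$, $J$ are holomorphic in $0<\re\lambda<2\kappa$. Thus \eqref{res1} continues $Y$ meromorphically to that strip, and \eqref{res2} remains true.

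Let $\lambda\uparrow2\kappa$ along the real axis, so that $\varepsilon=|\tan\lambda h|\to0$. Since $\eta(t)=\eta(0)+\int_0^t\p_t\eta$, we have $Q\le C(1+J(T))$. By \eqref{res2}, $\sup|P|\le C(1+J(T)+\sup|Y|)$. For small $\varepsilon$, \eqref{res1} then gives $\sup|Y|\le C+C\varepsilon J(T)$. Now $P(T)$ stays bounded by hypothesis, so \eqref{res2} at $t=T$ yields
\[
J(T)\le C+C\varepsilon J(T).
\]
Hence $J(T)$ and $Q(t)$ stay bounded, and the lemma follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We must show that $U$ has every rate. Otherwise, by Lemma \ref{L:first}, it has a largest rate $r\in(0,\infty)$. Let $\mathcal T_r$ be the strip $0<\im\zeta<r$ if $d=1$, and the tube $|\im\zeta|<r$ if $d=2$. Then $\wh U$ is holomorphic in $\mathcal T_r$, $\wh N$ is holomorphic in $\mathcal T_{2r}$, and both are continuous in $t$. Solving \eqref{sys} from $t=0$ continues $\wh U$ to the connected set $\mathcal T_{2r}\setminus\{\cosh h\mu=0\}$. By analytic continuation, the Fourier transforms of \eqref{ell} and \eqref{bern} and the identity \eqref{square} still hold there. For the same reason, the value of $\wh S$ at time $T$ is the Fourier transform of $S(T)$. So \eqref{key} holds there with $I=[0,T]$.

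\vskip.05in
{\it Step 1. If a component of $\wh U$ extends holomorphically to $\mathcal T_{r'}$, with $r'\le2r$, then that component of $U$ has rate $r'$.} Let $\zeta=\xi+i\lambda e$ with $0<\lambda<r'$. The logarithm of the norm of the component is subharmonic, so it is at most its mean over a small circle $\zeta+\varepsilon e^{i\vartheta}e$. By \eqref{Xi}, on this circle
\[
\Xi\le C(1+|\xi\cdot e+\varepsilon\cos\vartheta|^{-1})^5 .
\]
The mean of $\log\Xi$ is therefore bounded uniformly in $\xi$. By Jensen's inequality, the component at $\zeta$ is at most $C_\varepsilon$ times the mean of the right hand side of \eqref{key} without the factor $\Xi$. It is thus bounded in $L^2(d\xi)$, uniformly in $t$ and locally uniformly in $\lambda$. The claim follows from the Paley-Wiener theorem.

\vskip.05in
{\it Step 2. The poles with $\mu^2+\kappa^2\ne0$ are removable.} Near such a point, $w=\cosh h\mu$ is part of a holomorphic coordinate system and $|\omega|\ge1$. By \eqref{key}, $|\wh U|\le C|w|^{-3}$. So the Laurent series of $\wh S$ in $w$ has finitely many negative terms, with coefficients of class $C^1$ in $t$. Up to holomorphic terms,
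\[
w\,\p_t\wh\eta=-i\,\frac{\sinh h\mu}\mu\,\zeta\cdot\wh V,\qquad
\p_t(\zeta\cdot\wh V)=-i\sigma\mu^2(\mu^2+\kappa^2)\,\wh\eta ,
\]
and the coefficients on the right do not vanish. Suppose that the largest order of the pole of $\wh\eta$, as $t$ varies, is $m\ge1$. By the first equation, $\zeta\cdot\wh V$ has order at most $m-1$ for all $t$. By the second, so does $\wh\eta$, which is a contradiction.

Thus $\wh\eta$ and $\p_t\wh\eta$ are holomorphic, and so is $\wh V$ by \eqref{bern}. Finally, by \eqref{ell}, the pair $(\wh W',\wh W''+\wh E'')$ solves a linear differential equation in $z$ with coefficients and source holomorphic in $\zeta$. Its value at $z=0$ is $(\wh V,\p_t\wh\eta)$. Hence $\wh W$ is holomorphic too.

If $\cos h\kappa\ne0$, Steps 1 and 2 show that $U$ has rate $2r$, contradicting the choice of $r$.

\vskip.05in
{\it Step 3. The case $\cos h\kappa=0$.} The remaining singularities lie on $\Gamma=\{\mu^2+\kappa^2=0\}$. By \eqref{mu}, $\Gamma$ does not meet $\mathcal T_\kappa$, so Step 1 shows that $r\ge\kappa$. Put $\chi=(\mu^2+\kappa^2)\wh\eta$. Near $\Gamma$ the quotient $(\mu^2+\kappa^2)/\cosh h\mu$ is holomorphic. So, by \eqref{sys} and \eqref{bern}, the pair $(\chi,\wh V)$ solves a linear system in $t$ whose coefficients, source and data are holomorphic there. Hence $\chi$ and $\wh V$ are holomorphic in $\mathcal T_{2r}$, and $V$ has rate $2r$ by Step 1.

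By Lemma \ref{L:res}, $\wh\eta(\xi+i\lambda e,t)$ stays bounded in $L^2(d\xi)$ as $\lambda\uparrow\kappa$. By Fatou's lemma,
\[
\int_{|\xi|<1}\frac{|\chi(\xi+i\kappa e,t)|^2}{|\xi|^4+4\kappa^2(\xi\cdot e)^2}\,d\xi<\infty .
\]
For $d\le2$ the reciprocal of the denominator is not integrable at the origin. So $\chi(i\kappa e,t)=0$ for all $e\in\mathcal E$.

This implies that $\chi=0$ on $\Gamma\cap\mathcal T_{2r}$. For $d=1$ that set is the point $i\kappa$. For $d=2$ it is the image of the strip $\kappa\cosh(\im s)<2r$ under $s\mapsto i\kappa(\cos s,\sin s)$, and $\chi$ vanishes for real $s$. Therefore $\wh\eta$ is holomorphic in $\mathcal T_{2r}$, and so is $\wh U$, as in Step 2. By Step 1, $U$ has rate $2r$, which is again a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:3}

Under the hypotheses of either theorem, $U$ has every rate by Theorem \ref{T3}. It is enough to prove that $\nabla_{x,y}\phi=0$ during some interval of time. Indeed, \eqref{bern} then shows that the $L^2$ function $g\eta-\sigma H(\eta)$ has zero gradient, so it vanishes. Multiplying it by $\eta$ and integrating gives $\eta=0$. The energy \eqref{energy} is then zero at all times.

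Let $B_0=1+\sup_t\|U(t)\|_2$, and for $\lambda>0$ put
\[
\rho(\lambda,t)=\frac1\lambda\log^+\frac{\|U(t)\|_{0,\lambda e_1}}{B_0}.
\]
Define $\rho_S\le\rho$ in the same way, with $S$ in place of $U$. The weighted norms are logarithmically convex in $\lambda$, so $\rho$ and $\rho_S$ are nondecreasing in $\lambda$. Also,
\begin{equation}\label{tail}
\|U(t)\|_{L^2(x_1>R)}\le B_0\,e^{\lambda(\rho(\lambda,t)-R)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We work on the lines $\zeta=\xi+i\lambda$ with $\lambda$ large and $\tan h\lambda=-1$. We claim that on them
\begin{equation}\label{gap}
\gamma\ge\sqrt{\sigma/2}\,\lambda^{3/2}-C,\qquad\Xi\le C .
\end{equation}
By symmetry we may assume that $\xi\ge0$. Write $\zeta=|\zeta|e^{i\vartheta}$ with $0<\vartheta\le\pi/2$. On these lines $\tanh h\zeta=e^{-i\tau}$, where $0<\tau\le\pi/2$ and $\sin\tau=1/\cosh2h\xi$. Hence
\[
\pm\omega=\sqrt\sigma\,|\zeta|^{3/2}e^{i(3\vartheta-\tau)/2}+O(1).
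\]
If $\vartheta\ge\pi/3$, the angle $(3\vartheta-\tau)/2$ lies in $[\pi/4,3\pi/4]$. If $\vartheta<\pi/3$, then $\tau\le Ce^{-h|\zeta|}$ and $\sin(3\vartheta/2)\ge\lambda/|\zeta|$. In both cases the bound for $\gamma$ follows. The bound for $\Xi$ follows from it and from $|\cosh h\zeta|^2=\frac12\cosh2h\xi$.

By the hypothesis on $\alpha$ and $\beta$, there are $c_0<\sqrt{\sigma/2}$ and $0<s_0<s_1<T$ such that the function $p(t)=c_0\dist(t,[s_0,s_1])$ satisfies
\[
p(0)>\frac{2\alpha}{3\sqrt3},\qquad p(T)>\frac{2\beta}{3\sqrt3}.
\]
Since $\sup_x(\lambda x-x_+^3/\alpha^2)=\frac{2\alpha}{3\sqrt3}\lambda^{3/2}$, Lemma \ref{L:int} with $\theta$ close to $1$ gives
\[
\|S(t)\|_{9,\lambda}\le Ce^{p(t)\lambda^{3/2}},\qquad t=0,T .
\]

Choose large numbers $\lambda_j$ with $\tan h\lambda_j=-1$ and $\frac43\lambda_j\le\lambda_{j+1}\le\frac32\lambda_j$. Let
\[
m_j=\sup_{0\le t\le T}\big(\rho(\lambda_j,t)-p(t)\sqrt{\lambda_j}\,\big)\in[0,\infty).
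\]
For $\lambda=\lambda_{j+1}$, Lemma \ref{L:int} gives
\[
\|N(s)\|_{9,\lambda}\le C\lambda^Ce^{\lambda\rho(2\lambda/3,s)}\le C\lambda^Ce^{\lambda m_j+p(s)\lambda^{3/2}} .
\]
By \eqref{gap}, $\gamma\ge c_0\lambda^{3/2}$, and so $e^{-\gamma|t-s|}\le e^{(p(t)-p(s))\lambda^{3/2}}$. Taking $L^2(d\xi)$ norms in \eqref{key} with $I=[0,T]$, we get
\[
\|U(t)\|_{0,\lambda}\le C\lambda^Ce^{\lambda m_j+p(t)\lambda^{3/2}} .
\]
Thus $m_{j+1}\le m_j+C\lambda_{j+1}^{-1}\log\lambda_{j+1}$, and the sequence $m_j$ is bounded. By \eqref{tail}, $U$ vanishes for $x>\sup_jm_j$ and $t\in[s_0,s_1]$. Since $\phi$ is harmonic, $\nabla_{x,y}\phi=0$ at those times.
\end{proof}

When $d=2$ there is no analogue of \eqref{gap}, because $\gamma$ vanishes somewhere on every plane $\im\zeta=\Lambda$. Instead, we average over circles that mostly avoid the set where $\gamma$ is small. Rescaling lengths by $(\sigma T^2)^{1/3}$ and time by $T$, we may assume that
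\[
\sigma=T=1,\qquad a>A\ge1 .
\]

For $\lambda\ge1$, $0\le\nu\le1$ and $\xi\in\R^2$, choose the sign in $v=(1,\pm\nu)$ so that $|\xi\cdot v|\ge\nu|\xi|$. Consider the circle
\[
\zeta(\vartheta)=\xi+i\lambda e_1+\frac\lambda4\,e^{i\vartheta}v,
\]
with the probability measure $d\vartheta/2\pi$. On it, $\Lambda=\im\zeta$ satisfies
\begin{equation}\label{box}
|\Lambda_1-\lambda|\le\lambda/4,\qquad|\Lambda_2|\le\nu\lambda/4,\qquad|\Lambda|\le2\lambda,
\end{equation}
and the mean of $\Lambda_1$ is $\lambda$.

\begin{lemma}\label{L:circle}
The mean of $\log\Xi$ over the circle is at most $C$. Moreover, if $\lambda\ge C$ and $\tau\ge\lambda^{-1/2}$, then
\[
\gamma\ge\tfrac12\,\tau\sqrt\nu\,\lambda^{3/2}-C
\]
outside a set of measure at most $A_1\tau^{1/4}$. Here $A_1$ is universal, and $C$ does not depend on $\xi$, $\lambda$, $\nu$ or $\tau$.
\end{lemma}

\begin{proof}
The function $\Pi(\vartheta)=\re\zeta\cdot\im\zeta=\frac12\im(\zeta\cdot\zeta)$ is a trigonometric polynomial of degree at most two. Its coefficient of $e^{i\vartheta}$ has modulus
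\[
\frac\lambda8\,|\xi\cdot v+i\lambda|\ge\frac\lambda{16}(\lambda+\nu|\xi|).
\]
We factor
\[
|\Pi|=\Pi_0\prod_j\frac{|e^{i\vartheta}-z_j|}{1+|z_j|},
\]
with at most four factors. Each factor lies between $|\sin\frac12(\vartheta-\arg z_j)|$ and $1$. In particular $\Pi_0\ge\max|\Pi|\ge\lambda(\lambda+\nu|\xi|)/16$. So, for every $\tau>0$,
\begin{equation}\label{good}
|\Pi|\ge\tau\lambda(\lambda+\nu|\xi|)
\end{equation}
outside a set of measure at most $A_1\tau^{1/4}$. Together with \eqref{Xi} and \eqref{box}, this proves the first claim.

Suppose that \eqref{good} holds with $\tau\ge\lambda^{-1/2}$. By \eqref{mu}, $\re\mu\ge\sqrt\lambda/2$, and so $|\mu|\le\re\mu+8(\re\mu)^2$. It follows that $\pm\omega=\mu^{3/2}+O(1)$. Since $\sin(3s/2)\ge2^{-1/2}\sin s$ on $[0,\pi/2]$,
\[
|\im\mu^{3/2}|\ge2^{-1/2}|\mu|^{1/2}|\im\mu|\ge(2|\mu|)^{-1/2}|\Pi| .
\]
To finish, use \eqref{good} and $|\mu|\le|\zeta|\le2(\lambda+\nu|\xi|)/\nu$.
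\end{proof}

Define
\[
Z(r)=1+\sup\{\|U(t)\|_{0,se_2}:|s|\le r,\ 0\le t\le1\}.
\]

\begin{lemma}\label{L:step}
Let $\lambda\ge1$, $0\le\nu\le1$ and $I=[t_0,t_1]\subset[0,1]$. Let $q$ be a function on $I$ with Lipschitz constant at most $\ell$, such that
\[
\rho(7\lambda/8,t)\le q(t)\ \text{ on }I,\qquad\rho_S(2\lambda,t_j)\le q(t_j),\quad j=0,1 .
\]
Assume that on each of the above circles the set where $\gamma<\frac54\lambda\ell$ has measure at most $\delta$. Then, for $t\in I$,
\[
\rho(\lambda,t)\le q(t)+\frac54\,\delta\osc_Iq+\frac{\log Z(7\nu\lambda)}\lambda+\frac C{\sqrt\lambda},
\]
with $C$ independent of $\lambda$, $\nu$, $I$ and $q$.
\end{lemma}

\begin{proof}
Let $\Lambda$ satisfy \eqref{box}. We have
\[
\tfrac23\Lambda=\tfrac{20}{21}\big(\tfrac7{10}\Lambda_1e_1\big)+\tfrac1{21}\big(14\Lambda_2e_2\big),
\]
and twice this identity for $\frac43\Lambda$. H\"older's inequality and Lemma \ref{L:int} with $\theta=3/4$ give
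\begin{equation}\label{input}
\|N(s)\|_{9,\Lambda}\le Xe^{\Lambda_1q(s)},\qquad\|S(t_j)\|_{9,\Lambda}\le Xe^{\Lambda_1q(t_j)},
\end{equation}
where $s\in I$ and $X=C\lambda^CZ(7\nu\lambda)$. Fix $t$ and put
\begin{align*}
\Phi(\zeta)=\jb\zeta^9\Big(e^{-\Lambda_1q(t)}|\wh N(\zeta,t)|&+\sum_{j=0,1}e^{-\Lambda_1q(t_j)}|\wh S(\zeta,t_j)|\\
&+\int_Ie^{-\Lambda_1q(s)}|\wh N(\zeta,s)|\,ds\Big).
\end{align*}
By \eqref{input}, $\|\Phi(\cdot+i\Lambda)\|_2\le CX$.

Where $\gamma\ge\frac54\lambda\ell$ we have $e^{-\gamma|t-s|}\le e^{\Lambda_1(q(t)-q(s))}$, and \eqref{key} gives
\[
|\wh U(\zeta,t)|\le C\,\Xi(\zeta)\,e^{\Lambda_1q(t)}\Phi(\zeta).
\]
On the rest of the circle the same bound holds with an extra factor $e^{\frac54\lambda\osc q}$. Now $\wh U$ is entire, so $\log|\wh U|$ at the center is at most its mean over the circle. By Lemma \ref{L:circle} and Jensen's inequality,
\[
|\wh U(\xi+i\lambda e_1,t)|\le Ce^{\lambda q(t)+\frac54\lambda\delta\osc q}\sum_{v=(1,\pm\nu)}\int_0^{2\pi}\Phi\big(\xi+i\lambda e_1+\tfrac\lambda4e^{i\vartheta}v\big)\,d\vartheta .
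\]
Take the $L^2(d\xi)$ norm and then the logarithm, and use that $q\ge0$ and $1+\log\lambda\le2\sqrt\lambda$.
\end{proof}

We first apply Lemma \ref{L:step} with $\nu=0$, $I=[0,1]$ and $q$ constant. The hypothesis of Theorem \ref{T2} gives $\rho_S(2\lambda,t)\le C+\sqrt{\lambda/a}$ for $t=0,1$. So $\bar\rho(\lambda)=\sup_t\rho(\lambda,t)$ satisfies
\[
\bar\rho(\lambda)\le\max\big(\bar\rho(7\lambda/8),\,C+\sqrt{\lambda/a}\,\big)+C\lambda^{-1/2},\qquad\lambda\ge1 .
\]
Iterating and summing a geometric series, we obtain
\begin{equation}\label{start}
\rho(\lambda,t)\le C+\sqrt{\lambda/a},\qquad\lambda>0,\quad0\le t\le1 .
\end{equation}
The same bound holds with $\pm e_2$ in place of $e_1$. Since $a\ge1$, this gives $\log Z(r)\le C+2r^{3/2}$, and therefore
\begin{equation}\label{Z}
\log Z(7r)\le C+40\,r^{3/2}.
\end{equation}

A bound such as \eqref{start} improves itself on a slightly shorter interval.

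\begin{lemma}\label{L:improve}
There are a universal $\varepsilon_*\in(0,1)$ and a constant $M\ge1$, depending only on the solution, with the following property. Let $0<\varepsilon\le\varepsilon_*$ and $B\ge0$, and let $I\subset[0,1]$ be a closed interval on which $\rho(\lambda,t)\le B+\varepsilon\sqrt\lambda$ for all $\lambda>0$. Then
\[
\rho(\lambda,t)\le B+M+\varepsilon^{21/20}\sqrt\lambda
\]
for all $\lambda>0$ and all $t\in I$ with $\dist(t,\p I)\ge\varepsilon^{1/4}$.
\end{lemma}

\begin{proof}
Let
\[
p(t)=\varepsilon^{21/20}+2\varepsilon\big(1-\varepsilon^{-1/4}\dist(t,\p I)\big)_+ .
\]
We prove that for all $\lambda>0$
\begin{equation}\label{claim}
\rho(\lambda,t)\le B+M+p(t)\sqrt\lambda,\qquad t\in I .
\end{equation}
For $\lambda\le M^2\varepsilon^{-2}$ this follows from the hypothesis. So it is enough to take $\lambda>M^2\varepsilon^{-2}$, assume \eqref{claim} at $7\lambda/8$, and deduce it at $\lambda$.

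We apply Lemma \ref{L:step} with
\[
\nu=\varepsilon,\qquad q(t)=B+M+p(t)\sqrt{7\lambda/8},\qquad\ell=2\varepsilon^{3/4}\sqrt\lambda .
\]
The condition at the endpoints holds because $\varepsilon\sqrt{2\lambda}\le2\varepsilon\sqrt{7\lambda/8}$. Also $\osc q\le2\varepsilon\sqrt\lambda$. If $M$ is large, Lemma \ref{L:circle} with $\tau=6\varepsilon^{1/4}$ gives
\[
\gamma\ge3\varepsilon^{3/4}\lambda^{3/2}-C\ge\tfrac54\lambda\ell
\]
outside a set of measure at most $\delta=2A_1\varepsilon^{1/16}$. For large $M$ we also have $C/\sqrt\lambda\le\varepsilon^2\sqrt\lambda$. These requirements on $M$ do not involve $\varepsilon$, $B$ or $I$. Using \eqref{Z}, we conclude that
\[
\rho(\lambda,t)\le q(t)+(5A_1+41)\,\varepsilon^{17/16}\sqrt\lambda .
\]
Since $17/16>21/20$, there is a universal $\varepsilon_*$ such that the last term is at most $(1-\sqrt{7/8})\,\varepsilon^{21/20}\sqrt\lambda$ for $\varepsilon\le\varepsilon_*$. This proves \eqref{claim}.
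\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\varepsilon_0=a^{-1/2}$ and $\varepsilon_{j+1}=\varepsilon_j^{21/20}$. Fix the universal constant $A$ so that $a>A$ implies $\varepsilon_0\le\varepsilon_*$ and $\sum_j\varepsilon_j^{1/4}\le1/4$. By \eqref{start} and Lemma \ref{L:improve},
\[
\rho(\lambda,t)\le C+jM+\varepsilon_j\sqrt\lambda,\qquad j\ge0,\quad t\in[\tfrac14,\tfrac34].
\]
Taking the first $j$ with $\varepsilon_j\sqrt\lambda\le1$ gives $\rho(\lambda,t)=O(\log\log\lambda)$ as $\lambda\to\infty$. Fix $t\in[\frac14,\frac34]$. By \eqref{tail} with $\lambda=e^{kR}$, for every $k>0$ and all large $R$
\begin{equation}\label{double}
\|U(t)\|_{L^2(x_1>R)}\le B_0\exp(-e^{kR}).
\end{equation}

Let $h_0=\inf(h+\eta)$. The even reflection of $\phi$ across the bottom is harmonic in the slab $|y+h|<h_0$, and its gradient is in $L^2$ there. Fix $x_2$ and let $F(x_1)$ be a component of $\nabla\phi(x_1,x_2,-h)$. By the interior estimates for harmonic functions, $F$ extends to a bounded holomorphic function in a strip $|\im x_1|<c$. By the mean value property and \eqref{double}, $F(x_1)=O(\exp(-e^{kx_1}))$ as $x_1\to+\infty$, for every $k$.

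In the variable $e^{\pi x_1/2c}$, the function $F$ is bounded and holomorphic in the right half-plane, and it decays faster than every exponential on the positive axis. By the Phragm\'en-Lindel\"of principle, $F\equiv0$. Thus $\phi$ is constant on the bottom, where its normal derivative also vanishes. Hence $\nabla_{x,y}\phi(t)=0$ for every $t\in[\frac14,\frac34]$.
\end{proof}

\section{Further results and remarks}\label{S:4}

\subsection{Waves entering still water}
Letting $\alpha\to0$ in Theorem \ref{T1} gives a lower bound for the ripples that run ahead of a disturbance.

\begin{corollary}
Let $d=1$, and consider a nontrivial smooth solution on $[0,T]$ such that $S(0)$ vanishes on a half-line $(R,\infty)$. Then, for $0<t\le T$,
\[
e^{ax_+^3}S(t)\notin L^2(\R)\qquad\text{whenever}\qquad a>\frac8{27\,\sigma t^2}.
\]
\end{corollary}

Since $a$ may be taken arbitrarily large, the two theorems also give a statement with no condition on the constants.

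\begin{corollary}
Let $d=1$ or $2$, $p>3$ and $a>0$. A smooth solution with $e^{a|x|^p}S(t)\in L^2(\R^d)$ at two different times is trivial.
\end{corollary}

\subsection{Final remarks}
Some strong decay hypothesis is necessary. For $d=1$ and $\sigma>gh^2/3$ there are solitary waves with exponential decay \cite{AK}. We do not know whether the exponent $3$, which is the one given by scaling, or the constant in Theorem \ref{T1} can be improved.

Our theorems compare a solution with the state of rest. The proofs rely on the quadratic bound \eqref{quad}, and they do not apply to the difference of two arbitrary solutions. They also need the depth to be finite, because in infinite depth the poles of $\omega^2$ are replaced by a branch cut.

\end{document}
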